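\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal Sobolev regularity with gradient absorption]{Optimal Sobolev regularity for nonlinear elliptic equations with gradient absorption and nonnegative $L^q$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite energy solutions of
$$-\Delta_p u+g(u)|\nabla u|^p=h(u)f\ \text{ in }\Omega\subset\R^N,\qquad u=0\ \text{ on }\partial\Omega,$$
where $1<p<N$, $g$ lies between two positive constants, $h$ may be singular at zero, and $0\le f\in L^q(\Omega)$ with $q>1$. We prove that $|\nabla u|^p$ is locally in $L^q$ whenever $q>\frac{N-1}{2p}$, and that this fails for every other $q>1$, already when $h\equiv1$. The threshold is less than half of the scaling exponent $\frac Np$, which governs data of arbitrary sign. Below the threshold we find the optimal Sobolev exponent of $u$.
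\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Sobolev regularity of the solutions to
\begin{equation}\label{pb}
\begin{cases}
-\Delta_p u+g(u)|\nabla u|^p=h(u)f&\text{in }\Omega,\\
u\ge0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain and $1<p<N$. The function $g$ is continuous and lies between two positive constants, $h\ge0$ may blow up at zero, and $f$ is nonnegative.

\medskip
The gradient term has a regularizing effect. For $h\equiv1$, a datum in $L^1(\Omega)$ already yields a solution in $W^{1,p}_0(\Omega)$, and so does a measure that does not charge sets of zero capacity (\cite{bg,bgo}). Singular terms have an effect of the same kind (\cite{bo,op}). Balducci, Oliva and Petitta \cite{bop} studied the two terms together and found finite energy solutions of \eqref{pb} for all nonnegative $f\in L^1(\Omega)$. They also treated $p=1$, for which see also \cite{mop}.

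These results say that $|\nabla u|^p$ is integrable when the datum is. To know the full strength of the effect, one has to decide for which $q>1$
\begin{equation}\label{mr}
f\in L^q\quad\Longrightarrow\quad|\nabla u|^p\in L^q .
\end{equation}

\medskip
For data of arbitrary sign, \eqref{mr} is the maximal regularity problem of P.-L. Lions. Cirant and Goffi \cite{cg} proved the corresponding estimate for viscous Hamilton--Jacobi equations above the scaling exponent, and showed that it fails at that exponent. Further results are in \cite{cv,go} and, for the $p$-Laplacian, in \cite{cgl}. For natural growth the scaling exponent is $\frac Np$. The obstruction is the well $\frac{N-p}{p-1}\log|x|$, which solves $\Delta_pu=(p-1)|\nabla u|^p$ away from the origin.

When $g\equiv0$, the Calder\'on--Zygmund exponent of $\nabla u$ is $\frac{(p-1)Nq}{N-q}$, which is smaller than $pq$ exactly for $q<\frac Np$. Thus \eqref{mr} is a regularizing effect precisely in the range below the scaling exponent. We know of no earlier result deciding \eqref{mr} for nonnegative data in that range.

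\medskip
We show that the answer depends on a different exponent,
$$q_*:=\frac{N-1}{2p}.$$
For nonnegative data and $q>1$, \emph{property \eqref{mr} holds if and only if $q>q_*$}. If $1<q\le q_*$, then $\nabla u\in L^s$ for every $s$ below
$$s_q:=p+\frac{Np^2(q-1)^2}{Np(q-1)+(N-pq)(N-1-2pq)},$$
and $s_q$ cannot be replaced by a larger number. The positive statements are local in general, and global if $h$ is bounded and $\Omega$ is convex or $C^2$. They follow from a pointwise bound of $\nabla u$ by a maximal function of the datum. For example, if $N<2p+1$ and $h\equiv1$, then $|\nabla u|^p\le C\mathcal Mf+C\dist(\cdot,\partial\Omega)^{-p}$.

\medskip
The following heuristic picture explains $q_*$. Since $f\ge0$, the function $u$ has no strict interior minima, so a well must be connected to the boundary by a channel on which $u$ is low. Along a channel of length one and width $w$, the solution rises by about $w^{-1}$. The walls of the channel then have slope $w^{-2}$, and the datum that holds them up satisfies $\int f^q\approx w^{N-1-2pq}$. Thin channels are therefore excluded when $q>q_*$, and are almost free when $q<q_*$.

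Our exclusion of channels is modelled on Domar's argument for subharmonic functions \cite{do}, and $N-1$ replaces $N$ for a reason similar to that in \cite{bs}. We also use the potential estimates of \cite{km,dm,kum,dz,np}. In the counterexamples, a tree of channels feeds many small wells, whose size is fixed by a capacity balance as in \cite{cm}.

\medskip
Section \ref{sec:prel} collects the known tools. Section \ref{sec:reg} contains the regularity theorems, and Section \ref{sec:opt} proves that they are optimal. Section \ref{sec:rem} records some consequences and the cases left open.

\section{Notation and preparatory tools}\label{sec:prel}

Throughout, $\Omega$ is a bounded, connected, open subset of $\R^N$, $1<p<N$, and $d:=\dist(\cdot,\partial\Omega)$. We set $p':=\frac p{p-1}$ and $\beta:=\frac{N-p}{p-1}$, so that $|x|^{-\beta}$ is $p$-harmonic away from the origin. We write $T_k(t):=\min\{t,k\}$ for $t\ge0$, and $B_r:=B_r(0)$. The Hardy--Littlewood maximal operator is $\mathcal M$; it acts on functions extended by zero. The letters $c,C$ denote positive constants that may change from line to line, and $A\approx B$ means $cB\le A\le CB$.

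We use freely the weak comparison principle and the weak Harnack inequality for supersolutions (\cite{hkm}). We also use the $C^1$ regularity of solutions with bounded right-hand side (\cite{to}), and Harnack's inequality for $\Delta_pv=Vv^{p-1}$ with $V$ bounded (\cite{tr}). The Wolff potential of $\mu\ge0$ is
$$\mathbf W^r\mu(x):=\int_0^r\Big(\frac{\mu(B_t(x))}{t^{N-p}}\Big)^{\frac1{p-1}}\frac{dt}t .$$

\begin{lemma}\label{known}
The following hold with constants depending only on $N$ and $p$.
\begin{itemize}
\item[(a)] If $v\ge0$ is continuous and $\Delta_pv\ge0$ in $B_r(x)$, then $v(x)\le C\fint_{B_r(x)}v$.
\item[(b)] If $U\ge0$ is a continuous weak solution of $-\Delta_pU=\mu\ge0$ in $B_{3r}(x)$, then
$$c\,\mathbf W^r\mu(x)\le U(x)\le C\inf_{B_r(x)}U+C\,\mathbf W^{2r}\mu(x).$$
\item[(c)] Let $v\in C^1$ solve $-\Delta_pv=\mu$ near $\overline{B_r(x)}$, where $\mu$ is a bounded function and $\fint_{B_t(x)}|\mu|\le\Lambda$ for all $t\le r$. Then
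$$|\nabla v(x)|\le C(r\Lambda)^{\frac1{p-1}}+C\fint_{B_r(x)}|\nabla v| .$$
\end{itemize}
\end{lemma}

Part (a) is the local maximum estimate (\cite[Chapter 3]{hkm}), and (b) is \cite[Theorem 1.6]{km}. Part (c) is a special case of the pointwise gradient potential estimate, proved in \cite{kum} for $p\ge2$, in \cite{dm} for $2-\frac1N<p<2$, and in \cite{dz,np} for the remaining $p>1$.

\section{Main assumptions and regularity results}\label{sec:reg}

We assume that $g$ is continuous on $[0,\infty)$ and
\begin{equation}\label{hg}
0<g_0\le g\le g_1<\infty ,
\end{equation}
and that
\begin{equation}\label{hh}
h:[0,\infty)\to[0,\infty]\ \text{ is continuous, and bounded on }[\delta,\infty)\text{ for each }\delta>0 .
\end{equation}

\begin{defin}
A \emph{finite energy solution} of \eqref{pb} is a nonnegative $u\in W^{1,p}_0(\Omega)$ such that $F:=h(u)f\in L^1_{\rm loc}(\Omega)$ and
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi+\int_\Omega g(u)|\nabla u|^p\varphi=\int_\Omega F\varphi\qquad\forall\varphi\in C^1_c(\Omega).$$
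\end{defin}

\begin{remark}
By \cite[Theorem 3.3]{bop}, such a solution exists for every $0\le f\in L^1(\Omega)$ if $h(0)>0$ and $h(t)\le C/t$ near zero. By density, every bounded $\varphi\in W^{1,p}$ with compact support is an admissible test function. If $F\in L^1(\Omega)$, so is every $\varphi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$.
\end{remark}

For $1<q\le q_*$ it is convenient to write
\begin{equation}\label{exps}
a_0:=\frac{Np(q-1)}{N-pq},\qquad a_1:=N-1-2pq\ge0,\qquad s_q=p+p(q-1)\frac{a_0}{a_0+a_1}.
\end{equation}
Thus $p<s_q\le pq$, with $s_q=pq$ only for $q=q_*$.

\begin{theorem}\label{main}
Assume \eqref{hg} and \eqref{hh}. Let $0\le f\in L^q(\Omega)$ with $1<q<\infty$, and let $u$ be a finite energy solution of \eqref{pb}.
\begin{itemize}
\item[(i)] If $q>q_*$, then $u\in W^{1,pq}_{\rm loc}(\Omega)$.
\item[(ii)] If $q\le q_*$, then $u\in W^{1,s}_{\rm loc}(\Omega)$ for every $1\le s<s_q$.
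\end{itemize}
Suppose moreover that $\Omega$ is convex or of class $C^2$ and that $h(u)f\in L^q(\Omega)$, as happens when $h$ is bounded. Then both conclusions are global, and in case {\rm(i)}
\begin{equation}\label{global}
\big\||\nabla u|^p\big\|_{L^q(\Omega)}+\|\Delta_pu\|_{L^q(\Omega)}\le C\|h(u)f\|_{L^q(\Omega)},
\end{equation}
with $C=C(N,p,q,g_0,g_1,\Omega)$.
\end{theorem}

The main step is a pointwise estimate. When $m>q_*$ one may take $\theta=0$ in it.

\begin{theorem}\label{point}
Assume \eqref{hg}, and let $m\ge1$ and $\theta\ge0$ satisfy
\begin{equation}\label{theta}
\theta>\frac{N-1}{pm}-2 .
\end{equation}
Let $u$ be a finite energy solution of \eqref{pb} with $F=h(u)f\ge0$. Then, for a.e.\ $x\in\Omega$ and all $R<d(x)$,
\begin{equation}\label{pw}
|\nabla u(x)|\le C(1+u(x))^\theta\sup_{r\le R}\Big(\fint_{B_r(x)}F^m\Big)^{\frac1{pm}}+\frac CR\Big(\fint_{B_R(x)}T_1(u)^p\Big)^{\frac1p},
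\end{equation}
with $C=C(N,p,m,\theta,g_0,g_1)$.
\end{theorem}

\subsection{Change of unknown and approximation scheme}\label{sec:red}

We use the classical exponential substitution. Put
$$\Gamma(t):=\int_0^tg,\qquad\Phi(t):=\int_t^\infty e^{-\frac{\Gamma}{p-1}},\qquad\Theta(t):=\log\frac{\Phi(0)}{\Phi(t)} .$$
By \eqref{hg} we have $g_0\le(p-1)\Theta'\le g_1$, and $\Theta''=(\Theta')^2-\frac g{p-1}\Theta'$. Testing with $\Theta'(u)^{p-1}\varphi$ shows that $\Theta(u)$ solves the equation with $g\equiv p-1$ and right-hand side $\Theta'(u)^{p-1}F\approx F$. The substitution is reversible, and $\Theta$ is bi-Lipschitz with $\Theta(0)=0$. Hence, in this section and in the next, it suffices to consider
\begin{equation}\label{model}
-\Delta_pu+(p-1)|\nabla u|^p=F\ge0,\qquad u\ge0 .
\end{equation}
Then $v:=e^{-u}$ satisfies $0<v\le1$ and
\begin{equation}\label{schr}
\Delta_pv=Fv^{p-1}.
\end{equation}

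Note also that $\Delta_p\Phi(u)=e^{-\Gamma(u)}F$ in the original variables, and that $e^{-\Gamma(u)}$ is an increasing function of $\Phi(u)$. Therefore, if $h\equiv1$ and $f\in L^1(\Omega)$, the finite energy solution is unique.

\begin{lemma}\label{approx}
It suffices to prove \eqref{pw} for $C^1$ solutions of \eqref{model} with $F$ bounded, defined in a neighbourhood of $\overline{B_R(x)}$.
\end{lemma}
\begin{proof}
Fix an open set $\Omega'\Subset\Omega$. Let $v_n\in v+W^{1,p}_0(\Omega')$ minimize $\int_{\Omega'}(|\nabla z|^p+T_n(F)|z|^p)$. By comparison, $v\le v_n\le1$. Hence $v_n$ is $C^1$ and, by Harnack's inequality, positive. Subtracting the equations and testing with $v_n-v$ gives
$$\int_{\Omega'}\big(|\nabla v_n|^{p-2}\nabla v_n-|\nabla v|^{p-2}\nabla v\big)\cdot\nabla(v_n-v)\le\int_{\Omega'}(F-T_n(F))\to0 .$$
Along a subsequence, $v_n\to v$ and $\nabla v_n\to\nabla v$ a.e. The function $u_n:=-\log v_n$ solves \eqref{model} with datum $T_n(F)\le F$, and $0\le u_n\le u$. So \eqref{pw} passes from $u_n$ to $u$. Finally, let $\Omega'$ exhaust $\Omega$.
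\end{proof}

\subsection{A priori estimates}

In this subsection $u$ is a $C^1$ solution of \eqref{model} with $F$ bounded. Test the equation with $\eta^pT_1(u)$, where $\eta$ is a cut-off function. Since $\chi_{\{u<1\}}+(p-1)T_1(u)\ge\min\{1,p-1\}$, Young's inequality gives
\begin{equation}\label{cacc}
\fint_{B_r(y)}|\nabla u|^p\le C\fint_{B_{2r}(y)}F+\frac C{r^p}\fint_{B_{2r}(y)}T_1(u)^p .
\end{equation}
By Poincar\'e's inequality it follows that
\begin{equation}\label{osc}
\fint_{B_r(y)}\Big|u-\fint_{B_r(y)}u\Big|\le C+Cr\Big(\fint_{B_{2r}(y)}F\Big)^{\frac1p}.
\end{equation}

The next lemma says that a small datum cannot support a channel. It is the only place where \eqref{theta} is needed.

\begin{lemma}\label{depth}
Let $m\ge1$ and $\theta\ge0$ satisfy \eqref{theta}. There are $\delta\in(0,1)$ and $C$, depending only on $N,p,m,\theta$, with the following property. If $u$ solves \eqref{model} in $B_{16}$, $\bar u:=\fint_{B_1}u$, and
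\begin{equation}\label{small}
\Big(\fint_{B_{16}}F^m\Big)^{\frac1m}\le\delta(1+\bar u)^{-p\theta},
\end{equation}
then $u\ge\bar u-C$ in $B_1$.
\end{lemma}
\begin{proof}
Put $s:=pm$. By \eqref{theta} we can fix $\nu$ with
$$\max\{1,N-s\}<\nu<1+s+\theta s .$$
Let $z:=\bar u-u$ and $M(r):=\max_{\overline{B_r}}z$. The function $M$ is continuous, nondecreasing and at most $\bar u$. Since $e^z$ is $p$-subharmonic by \eqref{schr}, the maximum is attained on $\partial B_r$. Suppose that $M(1)\ge k_0$, where $k_0$ is a large integer to be fixed.

The intervals $I_k:=\{r\in[1,2]:k\le M(r)<k+1\}$, for integers $k_0\le k\le\bar u$, cover $[1,2]$. We keep only those of length $\rho_k>0$. Let $r_k$ be the left endpoint of $I_k$, and choose $y_k\in\partial B_{r_k}$ with $z(y_k)=M(r_k)\ge k$.

In $B_{\rho_k}(y_k)$ we have $z\le k+1$. By Lemma \ref{known}(a) applied to $e^z$, the inequality $z\ge k-C$ holds on a fixed proportion of this ball. On the other hand, $z$ has mean zero on $B_1$. Set $t_j:=2^j\rho_k$, and let $J$ be such that $3\le t_J<6$, so that $B_1\subset B_{t_J}(y_k)$. Comparing the means of $z$ on consecutive balls by \eqref{osc}, we get
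$$k\le C\log\frac e{\rho_k}+C\sum_{j=0}^Jt_j\Big(\fint_{B_{2t_j}(y_k)}F^m\Big)^{\frac1s}.$$

If the first term on the right is at least $k/2$, then $\rho_k\le e^{1-ck}$. We fix $k_0$ so large that the intervals $I_k$ of this type have total length at most $\frac12$.

For each remaining $k$, the second term is at least $k/2$. Put $\epsilon:=(\nu-N+s)/s>0$. Since $\sum_jt_j^\epsilon\le C$, some summand is at least $ck\,t_j^\epsilon$. For the corresponding radius $\tau_k:=2t_j\in[\rho_k,12)$ this reads
\begin{equation}\label{wall}
\int_{B_{\tau_k}(y_k)}F^m\ge c\,k^s\tau_k^\nu .
\end{equation}

The intervals $[r_k-\tau_k,r_k+\tau_k]\supset I_k$ cover a set of length at least $\frac12$. By Vitali's lemma there is a disjoint subfamily, indexed by a set $\mathcal K$, with $\sum_{\mathcal K}\tau_k\ge c$. The corresponding balls $B_{\tau_k}(y_k)\subset B_{16}$ are disjoint, because $|x|$ takes disjoint sets of values on them. H\"older's inequality and \eqref{wall} give
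$$c\le\Big(\sum_{\mathcal K}\tau_k\Big)^\nu\le\Big(\sum_{\mathcal K}k^s\tau_k^\nu\Big)\Big(\sum_{1\le k\le\bar u}k^{-\frac s{\nu-1}}\Big)^{\nu-1}\le C(1+\bar u)^{\theta s}\int_{B_{16}}F^m .$$
In the last step we used $k^{-s}\le(1+\bar u)^{\theta s}k^{-s-\theta s}$ and $s+\theta s>\nu-1$. For small $\delta$ this contradicts \eqref{small}. Hence $M(1)<k_0$.
\end{proof}

\begin{lemma}\label{centre}
If $u$ solves \eqref{model} in $B_2$ and $\fint_{B_t}F\le1$ for all $t\le2$, then $u(0)\le\fint_{B_1}u+C$.
\end{lemma}
\begin{proof}
Let $z:=(u-\fint_{B_1}u)^+$. By \eqref{cacc}, $\|z\|_{W^{1,p}(B_1)}\le C$. Let $U\in z+W^{1,p}_0(B_1)$ solve $-\Delta_pU=F$. Since $-\Delta_pu\le F$, comparison gives $U\ge z$.

Testing with $T_k(U-z)$ yields $\int_{B_1}|\nabla T_k(U-z)|^p\le C(k+1)$. By Poincar\'e's inequality, $|\{U>2k\}|\le Ck^{1-p}$ for $k\ge1$, so $\inf_{B_{1/3}}U\le C$. Also $\mathbf W^{2/3}F(0)\le C$. Lemma \ref{known}(b) now gives $z(0)\le U(0)\le C$.
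\end{proof}

\subsection{Proof of the regularity results}

\begin{proof}[Proof of Theorem \ref{point}]
We work in the setting of Lemma \ref{approx}. Put
$$\Lambda:=\sup_{t\le R}\Big(\fint_{B_t(x)}F^m\Big)^{\frac1m},\qquad\bar u_r:=\fint_{B_r(x)}u .$$
Let $r$ be the largest number in $(0,R/16]$ such that
\begin{equation}\label{stop}
r^p\Lambda(1+\bar u_r)^{p\theta}\le\delta .
\end{equation}
The function $u(x+r\,\cdot)$ solves \eqref{model} with datum $r^pF(x+r\,\cdot)$. Lemmas \ref{depth} and \ref{centre} apply to it and give
\begin{equation}\label{harn}
u(x)-C\le\bar u_r\le\inf_{B_r(x)}u+C .
\end{equation}
Thus $v=e^{-u}\le Cv(x)$ in $B_r(x)$.

Apply Lemma \ref{known}(c) to \eqref{schr} and divide by $v(x)$. Using $r^p\Lambda\le1$ and \eqref{cacc}, we obtain
$$|\nabla u(x)|\le C(r\Lambda)^{\frac1{p-1}}+C\fint_{B_r(x)}|\nabla u|\le C\Lambda^{\frac1p}+\frac Cr\Big(\fint_{B_{2r}(x)}T_1(u)^p\Big)^{\frac1p}.$$
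If $r=R/16$, this is \eqref{pw}. Otherwise equality holds in \eqref{stop}, and \eqref{harn} gives $1/r\le C\Lambda^{1/p}(1+u(x))^\theta$. Since $T_1(u)\le1$, \eqref{pw} follows again.
\end{proof}

The last term of \eqref{pw} is controlled near the boundary by the following estimate, which holds for every $q>1$.

\begin{lemma}\label{hardy}
Let $\Omega$ be convex or of class $C^2$, and let $u\in W^{1,p}_0(\Omega)$ solve \eqref{model} with $F\in L^q(\Omega)$, $1<q<\infty$. Then $\|u/d\|^p_{L^{pq}(\Omega)}\le C\|F\|_{L^q(\Omega)}$.
\end{lemma}
\begin{proof}
There is a Lipschitz $p$-superharmonic function $\phi\approx d$. In the convex case take $\phi=d$. In the $C^2$ case take $\phi=1-e^{-\lambda\min\{d,d_0\}}$, with $d_0$ small and $\lambda$ large.

For $t>0$ let $z:=(u-t\phi)^+$ and $A_t:=\{u>t\phi\}$. By monotonicity and the superharmonicity of $t\phi$, we have $\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla T_k(z)\ge0$. So, testing \eqref{model} with $T_k(z)/k$ and letting $k\to0$,
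$$(p-1)\int_{A_t}|\nabla u|^p\le\int_{A_t}F .$$
Testing $-\Delta_p(t\phi)\ge0$ with $z$ gives $\int_{A_t}|t\nabla\phi|^p\le\int_{A_t}|\nabla u|^p$. Hence, by Hardy's inequality,
$$\int_\Omega\Big[\Big(\frac u\phi-t\Big)^+\Big]^p\le C\int_\Omega|\nabla z|^p\le C\int_{A_t}F .$$
Multiply by $t^{p(q-1)-1}$ and integrate over $(0,k)$ to get
$$\int_\Omega T_k(u/\phi)^{pq}\le C\int_\Omega F\,T_k(u/\phi)^{p(q-1)} .$$
We conclude by H\"older's inequality, letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the unknown of Section \ref{sec:red}, and may assume $u\not\equiv0$. The function $1-e^{-u}$ is nonnegative and $p$-superharmonic, so $u$ is bounded away from zero on compact sets. By \eqref{hh}, $F\in L^q_{\rm loc}(\Omega)$.

If $q>q_*$, take $\theta=0$ and $m\in[1,q)$ with $m>q_*$. If $q\le q_*$, take any $a>a_1$, put $\theta=a/(pq)$, and choose $m\in[1,q)$ so close to $q$ that \eqref{theta} holds. Theorem \ref{point} and the maximal theorem give
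\begin{equation}\label{weighted}
(1+u)^{-\theta}|\nabla u|\in L^{pq}_{\rm loc}(\Omega).
\end{equation}
Under the global assumptions, choose $R=d(x)/2$ in \eqref{pw}. Then
$$(1+u)^{-\theta}|\nabla u|\le C(\mathcal MF^m)^{\frac1{pm}}+C\big(\mathcal M(u/d)^p\big)^{\frac1p},$$
and Lemma \ref{hardy} yields $\|(1+u)^{-\theta}\nabla u\|_{L^{pq}(\Omega)}^p\le C\|F\|_{L^q(\Omega)}$. This proves (i) and, by the equation, \eqref{global}.

Now let $q\le q_*$, and suppose that $(1+u)^\alpha\in L^{q'}_{\rm loc}(\Omega)$ for some $\alpha>0$. Test with $\eta^p\big((1+T_k(u))^\alpha-1\big)$, discard the nonnegative term containing $\nabla T_k(u)$, and let $k\to\infty$:
$$\int_\Omega\eta^p|\nabla u|^p\big((1+u)^\alpha-1\big)\le C\int_\Omega(F\eta^p+|\nabla\eta|^p)(1+u)^\alpha<\infty .$$
By Sobolev's inequality for $(1+u)^{1+\alpha/p}$, the supposition then holds with $\alpha$ replaced by $\frac{N(p+\alpha)}{(N-p)q'}$. Since $q<N/p$, this map is a contraction, and its fixed point is $a_0$. Starting from $\alpha=p/q'$, we find that $|\nabla u|^p(1+u)^\alpha\in L^1_{\rm loc}(\Omega)$ for all $\alpha<a_0$. In the global case the same argument works with $\eta\equiv1$.

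Finally, let $t:=\alpha/(\alpha+a)$ and $s:=p+tp(q-1)$. Then
$$|\nabla u|^s=\big(|\nabla u|^p(1+u)^\alpha\big)^{1-t}\big(|\nabla u|^{pq}(1+u)^{-a}\big)^t .$$
This is integrable, locally or globally, by \eqref{weighted} and H\"older's inequality. Letting $\alpha\uparrow a_0$ and $a\downarrow a_1$ proves (ii).
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

In this section $1<q\le q_*$. In particular $N>2p+1>3$.

\begin{theorem}\label{sharp}
Assume \eqref{hg}, and let $h\equiv1$ and $1<q\le q_*$. There is $0\le f\in L^q(\Omega)$ for which the finite energy solution of \eqref{pb} belongs neither to $W^{1,pq}_{\rm loc}(\Omega)$ nor to $W^{1,s}_{\rm loc}(\Omega)$ for any $s>s_q$.
\end{theorem}

We do not prescribe $f$ directly. Instead we solve
\begin{equation}\label{pen}
\Delta_pv=W\big[(v-\Psi)^+\big]^{p-1},
\end{equation}
where $W\ge0$ and $\Psi>0$ are given. A positive solution satisfies \eqref{schr} with $0\le F\le W$, and it is $p$-harmonic where $v<\Psi$. The theorem will follow from the next statement.

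\begin{proposition}\label{block}
Let $s_q<s\le pq$ if $q<q_*$, and let $s=pq$ if $q=q_*$. Let $B$ be a ball and $0<\kappa<1$. There are a bounded $W\ge0$, supported in the concentric ball $\frac12B$ and with $\int W^q\le\kappa$, and a continuous $\Psi>0$, with the following property. If $v\in C^1(\overline B)$ solves \eqref{pen} in $B$, $0<v\le1$, and $v\ge\kappa$ on $\partial B$, then $\int_B|\nabla\log v|^s\ge1$.
\end{proposition}

We carry out the construction at unit scale and shrink it at the end.

\subsection{A tree of channels}

Fix a small $\varepsilon>0$. If $\tau>0$ is small enough, there are integers $J_1=\tau^{-D_1}$ and $J_2=\tau^{-D_2}$ with
$$N-p<D_2<N-p+\varepsilon<N-\varepsilon<D_1<N,$$
such that $B_{1/2}$ contains $J_1$ disjoint balls $B_{2\tau}(x_i)$. Let $S_i(x):=x_i+\tau x$, and fix a unit vector $\mathbf e$.

Join $S_i(\mathbf e)$ to $\mathbf e$ by an injective, piecewise affine arc $\gamma_i:[\tau,1]\to\overline{B_1}$. Since $N\ge3$, we can arrange that the arcs are transversal to the spheres at their endpoints, and that their interiors are pairwise disjoint and lie in $B_1\setminus\bigcup_jS_j(\overline{B_1})$. The function equal to $1$ on $\partial B_1$, to $\tau$ on each $\partial S_i(B_1)$, and to $t$ at $\gamma_i(t)$, is then Lipschitz. Extend it to a Lipschitz function $P_0$ with values in $[\tau,1]$.

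From now on, constants depend only on $N,p,q,s$ and on this fixed pattern.

Given integers $n_1,n_2\ge1$, put $n:=n_1+n_2$ and
\begin{equation}\label{scales}
R:=\tau^{n_1},\qquad\ell:=\tau^n,\qquad\rho:=R\,(\ell/R)^{\frac{D_2}{N-p}}\le\ell .
\end{equation}
The balls of generation $j$ are the sets $S(B_1)$ with $S=S_{i_1}\circ\dots\circ S_{i_j}$. Those of generation $n_1$ are called \emph{clusters}. Let $E$ be the set of centres of the balls of generation $n$ whose indices satisfy $i_j\le J_2$ for all $j>n_1$, and let $d_E:=\dist(\cdot,E)$. There are $R^{-D_1}$ clusters, and each contains $(R/\ell)^{D_2}$ points of $E$. Hence
\begin{equation}\label{count}
\#E\,\rho^{N-p}=R^{N-p-D_1}.
\end{equation}

Define $P:\R^N\to[0,\infty)$ as follows. Outside $B_1$, let $P(x):=|x|$. In a ball $S(B_1)$ of generation $0\le j<n$, minus its balls of generation $j+1$, let $P:=\tau^jP_0\circ S^{-1}$. In a ball of generation $n$, let $P$ be the distance to the centre.

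From each $y\in E$, follow the segment $y+t\mathbf e$ for $0\le t\le\ell$, then the successive rescaled arcs, and finally the segment $t\mathbf e$ for $1\le t\le3$. This gives a curve $\gamma_y:[0,3]\to\R^N$ with $P(\gamma_y(t))=t$. The function $P$ and the curves are $L$-Lipschitz, with $L\ge1$ independent of $n_1,n_2$. Moreover, the number of distinct restrictions $\gamma_y|_{[t,3]}$ is at most $C\mathcal N(t)$, where
$$\mathcal N(t):=\#E\,\min\{1,(\ell/t)^{D_2}\}.$$
Indeed, the restriction to $[\tau^j,3]$ depends only on $i_1,\dots,i_j$, and each such string is shared by at least $J_2^{n-j}$ points of $E$.

We now choose the depth $b$ and the width $w$ of the channels. Put $K:=16L\log(1+2^\beta)$, and take parameters satisfying
\begin{equation}\label{param}
\lambda\ge1,\qquad0<\sigma\le\rho,\qquad0<t_0\le\tfrac14,\qquad b_0\ge C_*\Big(\lambda+\log\frac\rho\sigma+\log\frac1\kappa\Big).
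\end{equation}
Here $C_*$ is a large constant. The other constants below do not depend on it once it is large. Define
$$\omega(t):=\sigma+\lambda(t-t_0)^+,\qquad b(t):=b_0\exp\Big(K\int_0^t\frac{dt'}{\omega(t')}\Big),\qquad w:=\frac\omega b,$$
and set $w_0:=w(0)$ and $H:=2b(3)$. With $\eta:=(1+K)/C_*$, we have
\begin{equation}\label{bw}
b'=\frac Kw,\qquad|w'|\le\eta,\qquad\frac{b'}b\le\frac\eta w,\qquad w_0\le\eta\rho,\qquad e^{b_0}\ge\Big(\frac\rho{w_0}\Big)^\beta .
\end{equation}
In particular,
\begin{equation}\label{slow}
|t'-t|\le10Lw(t)\quad\Longrightarrow\quad\frac{w(t')}{w(t)},\ \frac{b(t')}{b(t)}\in\Big[\frac9{10},\frac{11}{10}\Big].
\end{equation}
Finally, let
$$\zeta(x):=\frac{\dist\big(x,\bigcup_{y\in E}\gamma_y([0,3])\big)}{w(P(x))},\qquad\mathcal C:=\{\zeta\le3\},\qquad\mathcal C':=\{\zeta\le5\}\subset B_4 .$$

\subsection{Construction of $\Psi$ and $W$}

We first build a supersolution with a peak at each point of $E$. The peaks of $v$ are the wells of $u=-\log v$.

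\begin{lemma}\label{background}
There is a locally Lipschitz function $Z\ge1$ such that $Z=\exp\big(H(|x|-1)^{p'}\big)$ for $|x|\ge1$,
\begin{equation}\label{Z}
Z\approx1+\Big(\frac\rho{w_0+d_E}\Big)^\beta\quad\text{in }B_1,
\end{equation}
and $\Delta_pZ\le W_0Z^{p-1}$ weakly in $B_2$. Here $W_0$ equals $CR^{-p}$ in the clusters, $CH^p$ in $B_2\setminus B_1$, and zero elsewhere.
\end{lemma}
\begin{proof}
Let $B_R(z)$ be a cluster. Define $\mu$ by spreading a mass $\rho^{N-p}$ uniformly on $B_{w_0}(y)$, for each $y\in E\cap B_R(z)$. By \eqref{scales}, the total mass is $R^{N-p}$. Let $U\in W^{1,p}_0(B_{10R}(z))$ solve $-\Delta_pU=\mu$, and let $x\in B_R(z)$.

Since $\int|\nabla T_k(U)|^p\le kR^{N-p}$, we have $\inf_{B_R(x)}U\le C$. For $t\ge\ell$ we have $\mu(B_t(x))\le CR^{N-p}(t/R)^{D_2}$. As $D_2>N-p$, these radii contribute at most $C$ to $\mathbf W^{2R}\mu(x)$. For $t<\ell$, the ball $B_t(x)$ meets at most one of the balls $B_{w_0}(y)$. These radii contribute at most $C(\rho/(w_0+d_E(x)))^\beta$. If $d_E(x)\le\rho$, the radii between $2(w_0+d_E(x))$ and $4(w_0+d_E(x))$ give a matching lower bound. By Lemma \ref{known}(b), $2+U$ satisfies \eqref{Z} in the cluster.

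Put $Z:=2+U$ in $B_{3R/4}(z)$. In the rest of the cluster put
$$Z:=\min\big\{2+U,\ 1+C_1(1-|x-z|/R)^{p'}\big\}.$$
Since $U\le C$ there, we can fix $C_1$ so that the second function is the larger one near $\partial B_{3R/4}(z)$. Put $Z:=1$ in $B_1$ outside the clusters.

The radial function, extended by $1$, has $p$-Laplacian at most $CR^{-p}$, while $\Delta_pU\le0$. A minimum of supersolutions is a supersolution, so the inequality holds in $B_1$. Across $\partial B_1$ the function $Z$ is $C^1$, and for $1\le|x|<2$ the inequality is a direct computation.
\end{proof}

With a large constant $C_2$, we define
$$\xi:=b(P)\min\{1,(3-\zeta)^+\},\qquad\Psi:=Ze^\xi,\qquad W:=C_2\Big(W_0+\Big(\frac{b(P)}{w(P)}\Big)^p\chi_{\mathcal C'}\Big).$$

\begin{lemma}\label{cost}
We have $\int W^q\le C\mathcal A$, where
$$\mathcal A:=R^{N-pq-D_1}+H^{pq}+\frac{\#E\,\ell^{N-pq}}{b_0^{a_1}}\Big[\Big(\frac\sigma\ell\Big)^{N-1-pq}+\lambda^{N-1-pq}\min\Big\{1,\frac\ell{t_0}\Big\}^{D_2-N+pq}\Big].$$
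Moreover,
\begin{equation}\label{H}
H\le2b_0\,e^{Kt_0/\sigma}(4\lambda/\sigma)^{K/\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
The first two terms bound $\int W_0^q$. Split $[0,3]$ into intervals of length comparable to the local value of $w$. By \eqref{slow}, the part of $\mathcal C'$ near the interval at $t$ is covered by $C\mathcal N(t)$ balls of radius $Cw(t)$, on which $(b/w)(P)\approx(b/w)(t)$. Hence the contribution of the channels is at most
$$C\int_0^3\mathcal Nw^{N-1}\Big(\frac bw\Big)^{pq}dt=C\int_0^3\mathcal N\,\omega^{N-1-pq}\,b^{-a_1}dt .$$
Now use $b\ge b_0$, $\omega\le\sigma+\lambda t\chi_{\{t>t_0\}}$ and $D_2>\max\{1,N-pq\}$. Estimate \eqref{H} follows from the definition of $b$.
\end{proof}

\subsection{Estimates from above and from below}

In this subsection $v\in C^1(\overline{B_{R'}})$ solves \eqref{pen} in a ball $B_{R'}$ with $R'>8$, and
$$0<v\le e^H,\qquad v\ge\kappa e^H\ \text{ on }\partial B_{R'} .$$
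Outside $B_2$ we have $\Psi\ge e^H\ge v$, so $v$ is $p$-harmonic there.

\begin{lemma}\label{upper}
If $C_2$ is large enough, then $v\le C\Psi$.
\end{lemma}
\begin{proof}
Let $M:=\max\{2,\max_{\mathcal C}v/\Psi\}$. In $B_2\setminus\mathcal C$ we have $\Psi=Z$. If $C_2\ge2^{p-1}$, then in this set
$$\Delta_p(MZ)\le W_0(MZ)^{p-1}\le W(MZ-\Psi)^{p-1}.$$
Since $v\le MZ$ on its boundary, comparison gives $v\le M\Psi$ everywhere. If $M=2$ we are done. Otherwise $v(x_0)=M\Psi(x_0)$ at some $x_0\in\mathcal C\cap B_2$.

Put $\Lambda:=(b/w)(P(x_0))$ and $B':=B_{1/\Lambda}(x_0)$. By \eqref{slow}, $B'\subset\mathcal C'$, and in $B'$ we have $W\ge cC_2\Lambda^p$ and $|\nabla\xi|\le C\Lambda$.

Next we check that $Z\approx Z(x_0)$ in $B'$. Inside $B_1$ this follows from \eqref{Z}, because $w(P)\le w_0+\eta Ld_E$. If $B'$ leaves $B_1$, then $P(x_0)\ge\frac12$. Since $\omega\le4\lambda\le4b_0$ on $[0,3]$ and $b(3)\le11^Kb(\frac12)$, we get $\Lambda=b^2/\omega\ge cH$. It remains to note that $|\nabla\log Z|\le CH$ in $B_3\setminus B_1$.

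Thus there is $C_3$, independent of $C_2$, such that $\Psi\le C_3\Psi(x_0)$ in $B'$. Consequently $v\le C_3v(x_0)$ in $B'$. Suppose that $M\ge4C_3$, and let
$$z(x):=v(x_0)\Big(\frac12+C_3|\Lambda(x-x_0)|^{p'}\Big).$$
Then $z\ge v$ on $\partial B'$ and $z-\Psi\ge v(x_0)/4$ in $B'$. For $C_2$ large,
$$\Delta_pz=N\big(C_3p'v(x_0)\big)^{p-1}\Lambda^p\le W(z-\Psi)^{p-1}\quad\text{in }B'.$$
By comparison $v(x_0)\le z(x_0)=v(x_0)/2$, which is impossible. Hence $M<4C_3$.
\end{proof}

\begin{lemma}\label{lower}
We have $\int_{B_1}|\nabla\log v|^s\ge c\,\mathcal G$, where $\mathcal G:=\#E\,\rho^{N-s}$.
\end{lemma}
\begin{proof}
We use the following observation. Let $\phi$ be $p$-harmonic in an annulus, with $\phi\le\Psi$ there and $\phi\le v$ on the boundary. Then $\phi\le v$ in the annulus, because $v$ is $p$-harmonic in $\{v<\phi\}$. Applying it to a radial function gives
\begin{equation}\label{step}
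v\ge k\text{ in }B_{r/4}(x),\quad\Psi\ge k\text{ in }B_r(x)\quad\Longrightarrow\quad v\ge\frac k{1+2^\beta}\text{ in }B_{r/2}(x).
\end{equation}

Fix $y\in E$, and write $\gamma:=\gamma_y$ and $k(t):=e^{b(t)-2KL}$. By \eqref{bw} and \eqref{slow}, in $B_{w(t)}(\gamma(t))$ we have $\zeta\le2$ and hence $\Psi\ge k(t)$. We propagate towards $y$ the inequality
\begin{equation}\label{chain}
v\ge k(t)\quad\text{in }B_{w(t)/4}(\gamma(t)).
\end{equation}
It holds for $t=3$. Indeed, comparison outside $B_2$ gives $v\ge\kappa e^H(1-(2/|x|)^\beta)$, and $H=2b(3)$ with $b(3)\ge b_0$ as in \eqref{param}.

Suppose that \eqref{chain} holds at $t$ and that $t':=t-w(t)/(8L)\ge0$. Then
$$B_{w(t')/4}(\gamma(t'))\subset B_{w(t)/2}(\gamma(t)),\qquad b(t)-b(t')\ge\frac K{16L}=\log(1+2^\beta).$$
So \eqref{step} gives \eqref{chain} at $t'$. After finitely many steps we reach $t<w(t)/(8L)$. One more use of \eqref{step}, together with \eqref{bw}, yields
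$$v\ge c\,e^{b_0}\ge c\,(\rho/w_0)^\beta\quad\text{in }B_{w_0/4}(y).$$
By \eqref{Z}, the observation applies in $B_\rho(y)\setminus B_{w_0/4}(y)$ to a small multiple of $(\rho/|x-y|)^\beta-1$. Therefore
\begin{equation}\label{peak}
v(x)\ge c\big((\rho/|x-y|)^\beta-1\big)\qquad\text{for }w_0/4<|x-y|<\rho .
\end{equation}

On the other hand, $\mathcal C\cap B_{\rho/2}(y)$ lies within distance $C\eta\rho$ of a segment. By Lemma \ref{upper} and \eqref{Z}, we thus have $v\le C_4$ on at least half of $B_{\rho/2}(y)\setminus B_{\rho/4}(y)$. By \eqref{peak}, there is $c_1\in(0,1)$ such that $v\ge2C_4$ for $w_0/4<|x-y|<c_1\rho$. For $C_*$ large we have $w_0\le c_1\rho$.

So $\log v$ differs by at least $\log2$ between two subsets of $B_\rho(y)$ of measure at least $c\rho^N$. Poincar\'e's inequality gives $\int_{B_\rho(y)}|\nabla\log v|^s\ge c\rho^{N-s}$. These balls are disjoint, and we sum over $y\in E$.
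\end{proof}

\subsection{Proof of the optimality result}

\begin{proof}[Proof of Proposition \ref{block}]
We may assume that $B$ is centred at the origin. Replace $W$ by $r^{-p}W(\cdot/r)$ and $\Psi$ by $e^{-H}\Psi(\cdot/r)$, with $r$ chosen so that $Cr^{N-pq}\mathcal A=\kappa$, where $C$ is the constant of Lemma \ref{cost}. Then $\int W^q\le\kappa$. If $r$ is small enough, the support of $W$ lies in $\frac12B$, and Lemma \ref{lower} gives $\int_B|\nabla\log v|^s\ge c\,r^{N-s}\mathcal G$. It therefore suffices to find parameters satisfying \eqref{param} for which both
$$\mathcal A\qquad\text{and}\qquad\mathcal G\,\mathcal A^{-\frac{N-s}{N-pq}}$$
are arbitrarily large. For the first it is enough that $R\to0$, since $\mathcal A\ge R^{N-pq-D_1}$ and $N-D_1<\varepsilon<pq$.

\medskip
\emph{The case $q<q_*$.} Take $\lambda=K/\varepsilon$, $b_0=1/R$ and $\sigma=t_0=\rho$, and choose $n_2$ so that
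$$\ell\approx R^{1+\frac{a_1}{p(q-1)}}.$$
Then \eqref{param} holds for small $R$. In the estimates that follow $R$ is small, and the constant in the exponents $C\varepsilon$ depends only on $N,p,q$.

By \eqref{scales} and \eqref{H}, we have $\ell R^{C\varepsilon}\le\rho\le\ell$ and $H\le R^{-1-C\varepsilon}$. By \eqref{count},
$$\#E\,\ell^{N-pq}\le R^{-p-C\varepsilon}\ell^{-p(q-1)}\le R^{-pq-a_1-C\varepsilon}.$$
Hence
$$\mathcal A\le R^{-pq-C\varepsilon},\qquad\mathcal G\ge R^{-p+C\varepsilon}\ell^{p-s}\ge R^{-s-\frac{a_1(s-p)}{p(q-1)}+C\varepsilon}.$$
Finally,
$$s+\frac{a_1(s-p)}{p(q-1)}-pq\,\frac{N-s}{N-pq}=\frac{a_1(s-p)-a_0(pq-s)}{p(q-1)}=\frac{(a_0+a_1)(s-s_q)}{p(q-1)}>0 .$$
We fix $\varepsilon$ small compared with this number, and let $R\to0$.

\medskip
\emph{The case $q=q_*$, $s=pq$.} Here $a_1=0$, and we must make $\mathcal A/\mathcal G$ small. By \eqref{count},
$$\mathcal G=R^{N-pq-D_1}(R/\rho)^{p(q-1)} .$$
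We choose the parameters in the following order.
\begin{itemize}
\item Fix $n_2$ large, so that the first term of $\mathcal A$ is small compared with $\mathcal G$. This fixes the ratios $R/\ell$ and $\ell/\rho$.
\item Fix $\lambda\ge1$ with $pqK/\lambda<D_1-N+pq$.
\item Fix $\sigma/\ell$ small and $t_0/\ell$ large, so that the last term of $\mathcal A$ is small compared with $\mathcal G=\#E\,\rho^{N-pq}$.
\item Fix $b_0$ as in \eqref{param}.
\end{itemize}
None of these choices depends on $n_1$. As $n_1\to\infty$ we have $t_0\to0$, and \eqref{H} gives $H^{pq}=O(R^{-pqK/\lambda})=o(\mathcal G)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Section \ref{sec:red} we may take $g\equiv p-1$. Choose balls $B^j\Subset\Omega$ with disjoint closures, shrinking to a point $z\in\Omega$ that lies in none of them. Let $\mathcal K$ be the union of $\{z\}$ and of the closures of the balls $\frac12B^j$. Let $1-v_0$ be the $p$-capacitary potential of $\mathcal K$ in $\Omega$. Since $\Omega\setminus\mathcal K$ is connected, $v_0>0$ there. Put $\kappa_j:=\min\{2^{-j},\min_{\partial B^j}v_0\}$.

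If $q<q_*$, choose $s_j\in(s_q,pq]$ decreasing to $s_q$. If $q=q_*$, put $s_j:=pq$. Let $W_j,\Psi_j$ be given by Proposition \ref{block} for $B^j,\kappa_j,s_j$. Set $W:=\sum_jW_j\in L^q(\Omega)$. Set $\Psi:=\Psi_j$ in $B^j$ and $\Psi:=1$ elsewhere.

Let $v$ minimize
$$\int_\Omega\Big(|\nabla v|^p+W\big[(v-\Psi)^+\big]^p\Big)\qquad\text{over }1+W^{1,p}_0(\Omega).$$
By truncation $0\le v\le1$, and $v$ solves \eqref{pen}. By comparison, $v\ge v_0$. Away from $z$ the coefficient $W$ is locally bounded, so $v$ is $C^1$ and positive there. Thus $\Delta_pv=fv^{p-1}$ with $0\le f\le W$.

Testing with $(v+\epsilon)^{1-p}-(1+\epsilon)^{1-p}$ gives
$$(p-1)\int_\Omega|\nabla\log(v+\epsilon)|^p\le\int_\Omega f .$$
Hence $u:=-\log v\in W^{1,p}_0(\Omega)$. Testing with $(v+\epsilon)^{1-p}\varphi$ and letting $\epsilon\to0$ shows that $u$ is the finite energy solution with datum $f\in L^q(\Omega)$.

By Proposition \ref{block}, $\int_{B^j}|\nabla u|^{s_j}\ge1$ for all $j$. If $s>s_q$ or $s=pq$, then $s\ge s_j$ for large $j$, and so $\int_{B^j}|\nabla u|^s\ge1-|B^j|$. Therefore $|\nabla u|^s$ is not integrable in any neighbourhood of $z$.
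\end{proof}

\section{Some consequences and remarks}\label{sec:rem}

\subsection{Second derivatives}
Let $p=2$, $N\ge3$, $h\equiv1$, and let $\Omega$ be of class $C^2$. By the equation and the linear theory, $u\in W^{2,q}(\Omega)$ if and only if $|\nabla u|^2\in L^q(\Omega)$. So the solution of $-\Delta u+|\nabla u|^2=f$ belongs to $W^{2,q}(\Omega)$ for all nonnegative $f\in L^q(\Omega)$, $q>1$, if and only if $q>\frac{N-1}4$. In particular, nonnegative $L^2$ data always give $H^2$ solutions if and only if $N\le8$.

In high dimension the absorption term can even destroy regularity. For $N=25$ and $q=3$ we have $s_q=\frac{132}{41}$, whereas the solution of $-\Delta u=f$ has its gradient in $L^{75/22}$, and $\frac{75}{22}>\frac{132}{41}$.

\subsection{Logarithmic gradient estimates}
The proof of Theorem \ref{point} is local. Let $v$ be a positive, bounded weak solution of $\Delta_pv=Vv^{p-1}$ near $\overline{B_R(x)}$, with $0\le V\in L^1$. Applying the proof to $\log(\sup v/v)$ gives, for a.e.\ $x$,
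$$\frac{|\nabla v(x)|}{v(x)}\le C\big(\mathcal MV^m(x)\big)^{\frac1{pm}}+\frac CR\qquad\text{whenever }m\ge1\text{ and }m>q_* .$$
For $V=0$ this is the Euclidean case of the estimate of Cheng and Yau \cite{cy} and of its $p$-harmonic version \cite{wz}. By Theorem \ref{sharp} and the maximal theorem, the inequality is false for $1\le m<q_*$.

\subsection{The remaining cases}
For $1<q<q_*$ we have not decided whether $u\in W^{1,s_q}_{\rm loc}(\Omega)$. The argument uses $p>1$ and both bounds in \eqref{hg}. The limit case $p=1$ and unbounded $g$, both considered in \cite{bop}, are not treated here.

\end{document}
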